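\documentclass{amsart}
\usepackage{amssymb, amsmath, url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\re}{\upharpoonright}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\bGc}{\check{\mathbf{\Gamma}}}
\newcommand{\bL}{\mathbf{\Lambda}}
\newcommand{\bLc}{\check{\mathbf{\Lambda}}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\PU}{\mathsf{PU}}
\newcommand{\Df}{\mathsf{D}}
\newcommand{\Ne}{\mathsf{N}}
\newcommand{\Cy}{\mathsf{C}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\pot}{\mathsf{pot}}
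\newcommand{\Aa}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\ww}{\omega^\omega}

\begin{document}

\title[The classification of the zero-dimensional groups]{The classification of the zero-dimensional groups and the Wadge classes of equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{54H05, 54H11, 03E15, 03E60.}

\keywords{Topological group, zero-dimensional, homogeneous, filter, determinacy, Wadge theory, Borel equivalence relation, potential Wadge class.}


\begin{abstract}
We classify up to homeomorphism the zero-dimensional Borel groups and, under the Axiom of Determinacy, all zero-dimensional separable metrizable groups. Such a group is locally compact, or homeomorphic to $\ww$, to $\QQQ\times\ww$, or to a filter on $\omega$. If it is not locally compact, then it is homeomorphic to its square. This solves a problem left open by work of van Engelen and of Medini. We also determine the Wadge classes of the subgroups of Polish groups, and the potential Wadge classes of arbitrary Borel equivalence relations. All three results rest on the following fact: a non-selfdual Wadge class that is closed under finite disjoint unions is closed under finite unions.
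\end{abstract}

\maketitle

\section{Introduction}

Spaces and topological groups in this article are separable and metrizable. A statement marked with $(\ast)$ has two readings, and we prove both. It is a theorem of $\ZFC$ if the sets, spaces and classes that it mentions are Borel, and it is a theorem of $\ZF+\DC+\AD$ without this restriction. Filters and ideals are on a countably infinite set, are proper, and contain the cofinite and the finite sets respectively. They carry the topology inherited from the Cantor set. Every ideal is a group under symmetric difference, and is homeomorphic to its dual filter.

The zero-dimensional homogeneous Borel spaces were classified by van Engelen \cite{vet}. Carroy, Medini and M\"uller \cite{cmm} extended the uniqueness half of this classification to arbitrary spaces under $\AD$, and Medini \cite{me} supplied the existence half. Topological groups are the basic examples of homogeneous spaces, but not every space on van Engelen's list is a group \cite[Corollary 3.6.6]{vet}. So one would like to know which ones are. Van Engelen treated this problem for spaces of low Borel complexity in \cite{veg}, and he classified the Borel filters in \cite{vei}. The classification of filters was extended under $\AD$ in \cite{me}. That article ends with a conjecture on the relation between filters and groups, originating with van Engelen, which is aimed at the missing classification of the zero-dimensional groups. Our first result gives this classification. See Theorem \ref{list} for a list without repetitions.

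\begin{theorem}[$\ast$]\label{maingroups}
For a zero-dimensional space $X$ that is not locally compact, the following conditions are equivalent:
\begin{enumerate}
\item $X$ is homeomorphic to a topological group,
\item $X$ is homeomorphic to $\ww$, to $\QQQ\times\ww$, or to a filter,
\item $X$ is homeomorphic to $\ww$, or $X$ is homogeneous, meager in itself, and homeomorphic to $X\times X$.
\end{enumerate}
\end{theorem}

The space $\QQQ\times\ww$ does have to be listed separately in (2), by Proposition \ref{exception}. Some definability assumption is also needed, since in $\ZFC$ there are subgroups of $\RRR$ that are Bernstein sets (see the proof of \cite[Theorem 1.2]{cmm}), and these are neither meager nor Polish.

Theorem \ref{maingroups} will be deduced from a result that involves no assumption on dimension. Given a non-empty Polish space $H$ and $A\subseteq H$, the \emph{Wadge class} of $A$ in $H$ is
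$$
[A]_H=\{f^{-1}[A]:f:\ww\longrightarrow H\text{ is continuous}\}.
$$
We call a Wadge class \emph{admissible} if it is non-selfdual, contains $\bS^0_2$, is closed under finite intersections, and is closed under gluing along countable $\bD^0_2$ partitions (see Definition \ref{admissible}).

\begin{theorem}[$\ast$]\label{mainsubgroups}
The Wadge classes of the non-closed subgroups of Polish groups are exactly the admissible classes. Each of them is the Wadge class of a subgroup of $2^\omega$.
\end{theorem}

Closed subgroups contribute three more classes, namely $\{\ww\}$, $\bD^0_1$ and $\bP^0_1$.

It turns out that transitivity alone imposes the same restrictions as a group operation. The \emph{potential Wadge class} $\pot(E)$ of a Borel equivalence relation $E$ is the least Wadge class that $E$ attains when the Polish topology of its domain is refined. This invariant of Borel reducibility is due to Louveau \cite{lo}. Its possible values were determined by Hjorth, Kechris and Louveau \cite{hjkl} for the relations induced by closed subgroups of $S_\infty$, and by Lupini \cite{lu} for the coset relations of Polishable subgroups. As far as we know, they have not been determined for Borel equivalence relations in general.

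\begin{theorem}\label{mainrelations}
The non-selfdual potential Wadge classes of Borel equivalence relations are exactly $\{\ww\}$, $\bP^0_1$, and the admissible Borel classes. An arbitrary Wadge class is the potential Wadge class of a Borel equivalence relation iff it is the supremum of a non-empty countable family of classes from this list.
\end{theorem}

For example, an equivalence relation that is a finite Boolean combination of $\bS^0_\xi$ sets is potentially a difference of two $\bS^0_\xi$ sets (Corollary \ref{collapse}).

Let us describe the obstacle, and how it is removed. Every filter is homeomorphic to its square \cite{mz}, and this is what makes the classes of filters closed under intersections. A group offers less. If $G$ is a subgroup of $H$, $A=f^{-1}[G]$ and $B=g^{-1}[G]$, then the pointwise product $f\cdot g$ reduces $A\cap B$ to $G$ at the points of $A\cup B$, but it gives no information elsewhere. So all that one gets directly is that the dual of $[G]_H$ is closed under \emph{disjoint} unions. In Section 3 we show that this is enough. The argument, which is reminiscent of Dynkin's $\pi$-$\lambda$ theorem, applies results of Steel to the first class beyond the largest algebra of sets inside the given class. It uses no explicit description of the Wadge classes, which is why it works beyond the Borel sets.

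Sections 4 to 6 contain the proof of Theorem \ref{mainsubgroups}. In Section 7 we combine it with the uniqueness theorem of \cite{cmm} to obtain Theorem \ref{maingroups}. Sections 8 and 9 deal with equivalence relations. There, the product $f\cdot g$ is replaced by the concatenation of edges in an acyclic graph, which is mapped into the equivalence relation by means of a theorem of Lecomte \cite{le}.

\section{Preliminaries and notation}

We follow \cite{ke} for descriptive set theory and \cite{cmm} for Wadge theory. We write $X\approx Y$ if $X$ and $Y$ are homeomorphic. Zero-dimensional spaces are non-empty, and a space is \emph{meager} if it is meager in itself. The basic clopen sets of $\ww$ and $2^\omega$ are denoted by $\Ne_s$ and $\Cy_s$ respectively. We will often use the fact that every non-empty closed subset of $\ww$ is a retract of $\ww$ \cite[Proposition 2.8]{ke}. In both readings of $(\ast)$, the sets under consideration have the Baire property and the games that we play are determined.

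Given $A,B\subseteq\ww$, we write $A^c=\ww\setminus A$, and $A\leq B$ if $A=f^{-1}[B]$ for a continuous $f:\ww\longrightarrow\ww$. The strict part of $\leq$ is $<$. A \emph{pointclass} is a non-empty $\bG\subseteq\PP(\ww)$ that is downward closed under $\leq$, and a \emph{Wadge class} is a pointclass of the form $[A]=\{B:B\leq A\}$. Set $\bGc=\{A^c:A\in\bG\}$ and $\Delta(\bG)=\bG\cap\bGc$. The class $\bG$ is \emph{selfdual} if $\bG=\bGc$, and the set $A$ is selfdual if $[A]$ is. We will also use the pointclasses
$$
\bG\wedge\bL=\{A\cap B:A\in\bG,\,B\in\bL\},\qquad\bG\vee\bL=\{A\cup B:A\in\bG,\,B\in\bL\},
$$
and the algebra of sets $\Bool(\bG)$ generated by $\bG$.

The symbols $\bS^0_\xi$, $\bP^0_\xi$, $\bD^0_\xi$ and the difference classes $\Df_\eta(\bS^0_\xi)$ refer to $\ww$. Each $\Df_\eta(\bS^0_\xi)$ is a non-selfdual Wadge class. Recall that $\Df_2(\bS^0_\xi)=\bS^0_\xi\wedge\bP^0_\xi$, that $\Df_{2m}(\bS^0_\xi)$ consists of the unions of $m$ sets from $\Df_2(\bS^0_\xi)$, and that $\Df_\omega(\bS^0_\xi)$ consists of the sets $\bigcup_{n\text{ odd}}(A_n\setminus\bigcup_{k<n}A_k)$ with each $A_n\in\bS^0_\xi$.

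For $\xi\in\{0,1\}$, let $\PU_\xi(\bG)$ be the pointclass of all sets $\bigcup_{n}(A_n\cap V_n)$, where each $A_n\in\bG$ and the sets $V_n\in\bD^0_{1+\xi}$ partition $\ww$. Every Wadge class satisfies $\PU_0(\bG)=\bG$. One writes $\ell(\bG)\geq 1$ if $\PU_1(\bG)=\bG$. Note that $B\in\PU_1(\bG)$ iff $\ww$ is covered by countably many closed sets, on each of which $B$ agrees with a member of $\bG$.

For the next two results, see \cite[Sections 3 and 4]{cmm}, and \cite{cmm2} for versions that only use the determinacy of the relevant sets.

\begin{lemma}[Wadge; $\ast$]\label{wadge}
If $\bG$ and $\bL$ are pointclasses and $\bG\nsubseteq\bL$, then $\bLc\subseteq\bG$.
\end{lemma}

\begin{theorem}[Martin, Monk, Steel, Van Wesep; $\ast$]\label{selfdual}
The relation $<$ is well-founded. If $A$ is selfdual, then there are a clopen partition $\{V_n:n\in\omega\}$ of $\ww$ and non-selfdual sets $A_n<A$ such that $A\cap V_n=A_n\cap V_n$ for each $n$.
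\end{theorem}

The following lemma is folklore. It shows in particular that $[A]_H=[\pi^{-1}[A]]$ is a Wadge class.

\begin{lemma}\label{lifting}
For every non-empty Polish space $H$ there is an open continuous surjection $\pi:\ww\longrightarrow H$ with the following property: if $s\in\omega^{<\omega}$ and $f:\ww\longrightarrow\pi[\Ne_s]$ is continuous, then $f=\pi\circ g$ for some continuous $g:\ww\longrightarrow\Ne_s$.
\end{lemma}
\begin{proof}
Fix a complete metric. Choose non-empty open sets $U_t$ for $t\in\omega^{<\omega}$ such that $U_\varnothing=H$, $U_t=\bigcup_nU_{t^\frown n}$, and each $U_{t^\frown n}$ has diameter at most $2^{-|t|}$ and closure contained in $U_t$. Let $\pi(x)$ be the point of $\bigcap_nU_{x\re n}$, so that $\pi[\Ne_t]=U_t$. Given $s$ and $f$, set $W_s=\ww$, and recursively partition each $W_t$ into (possibly empty) clopen sets $W_{t^\frown n}\subseteq f^{-1}[U_{t^\frown n}]$. Let $g(x)=\bigcup\{t\supseteq s:x\in W_t\}$.
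\end{proof}

The next three lemmas are variations on standard arguments.

\begin{lemma}[$\ast$]\label{trace}
Let $\bG$ be a non-selfdual Wadge class, and let $B\subseteq W\subseteq\ww$. If $\sigma^{-1}[B]\in\bG$ for every continuous $\sigma:\ww\longrightarrow W$, then $B=C\cap W$ for some $C\in\bG$.
\end{lemma}
\begin{proof}
Let $\bG=[A]$. Consider the game in which Player I plays $x\in\ww$, Player II plays $y\in\ww$, and II wins iff $x\notin W$ or ($x\in B\leftrightarrow y\in A$). A winning strategy for I would give a continuous $\sigma:\ww\longrightarrow W$ with $A^c=\sigma^{-1}[B]\in\bG$, which is impossible. So II has a winning strategy. If $\tau$ is the corresponding continuous function, then $C=\tau^{-1}[A]$ works.
\end{proof}

\begin{lemma}[$\ast$]\label{invariance}
Let $\bG$ be a non-selfdual Wadge class such that $\bG\wedge\bP^0_2\subseteq\bG$. Let $X$ and $Y$ be homeomorphic subspaces of Polish spaces $H$ and $K$. If $[Y]_K\subseteq\bG$ then $[X]_H\subseteq\bG$.
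\end{lemma}
\begin{proof}
By Lavrentiev's theorem \cite[Theorem 3.9]{ke}, there is a homeomorphism $h$ between $G_\delta$ sets $H'\supseteq X$ and $K'\supseteq Y$ such that $h[X]=Y$. Let $f:\ww\longrightarrow H$ be continuous, and set $W=f^{-1}[H']\in\bP^0_2$. Since $f^{-1}[X]$ is the preimage of $Y$ under $h\circ(f\re W)$, Lemma \ref{trace} gives $C\in\bG$ with $f^{-1}[X]=C\cap W\in\bG$.
\end{proof}

\begin{lemma}[$\ast$]\label{gluing}
Let $\bG$ be a non-selfdual Wadge class such that $\ell(\bG)\geq 1$ and $\bG\wedge\bS^0_2\subseteq\bG$. Let $L_k$ for $k\in\omega$ be non-empty closed subsets of a Polish space $H$, and let $A\subseteq\bigcup_kL_k$. If $[A\cap L_k]_{L_k}\subseteq\bG$ for each $k$, then $[A]_H\subseteq\bG$.
\end{lemma}
\begin{proof}
Let $f:\ww\longrightarrow H$ be continuous. Set $F_k=f^{-1}[L_k]$ and $W=\bigcup_kF_k$. Composing $f$ with a retraction onto $F_k$, we see that $f^{-1}[A]$ agrees with a member of $\bG$ on each non-empty $F_k$. So $f^{-1}[A]\in\PU_1(\bG)=\bG$ if $W=\ww$. In general, this special case shows that Lemma \ref{trace} applies to $f^{-1}[A]\subseteq W$. Hence $f^{-1}[A]\in\bG\wedge\bS^0_2\subseteq\bG$.
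\end{proof}

A Wadge class $\bG$ is \emph{good} if it is non-selfdual, $\Delta(\Df_\omega(\bS^0_2))\subseteq\bG$, and $\ell(\bG)\geq 1$. In this case $\bGc$ is good as well. The following are Theorems 12.4, 14.4 and 15.2 of \cite{cmm}. The last of them relies on a theorem of Steel \cite{sta}. The Borel versions are due to van Engelen \cite{vet,vei}; see also \cite{me}.

\begin{theorem}[van Engelen; Carroy, Medini, M\"uller; $\ast$]\label{known}
\
\begin{enumerate}
\item\label{kclosure} If $\bG$ is good, then $\bG\wedge\bP^0_2\subseteq\bG$ and $\bG\vee\bS^0_2\subseteq\bG$.
\item\label{kgood} If $X$ is a dense homogeneous subspace of $\ww$ and $X\notin\Delta(\Df_\omega(\bS^0_2))$, then $[X]$ is good.
\item\label{kunique} If $X$ and $Y$ are dense homogeneous meager subspaces of $2^\omega$ such that $[X]_{2^\omega}=[Y]_{2^\omega}\nsubseteq\Delta(\Df_\omega(\bS^0_2))$, then $X\approx Y$.\footnote{\,In \cite{cmm} this is phrased with reductions $2^\omega\longrightarrow 2^\omega$. The two formulations agree because $2^\omega$ is a retract of $\ww$.}
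\end{enumerate}
\end{theorem}

\section{From disjoint unions to unions}

This section is devoted to Theorem \ref{disjoint}, on which all of our main results depend. A pointclass $\bL$ has the \emph{separation property} if for all disjoint $A,B\in\bL$ there is $C\in\Delta(\bL)$ such that $A\subseteq C\subseteq B^c$. The following is the main result of \cite{sts} (for the Borel version, see also \cite[Theorem 1.6]{le}).

\begin{theorem}[Steel; $\ast$]\label{separation}
If $\bL$ is a non-selfdual Wadge class, then $\bL$ or $\bLc$ has the separation property.
\end{theorem}

The next lemma is also essentially due to Steel (see \cite{sts,stc}). We prove it in the form that we need.

\begin{lemma}[$\ast$]\label{steel}
Let $\bL$ be a non-selfdual Wadge class such that $\Delta(\bL)$ is an algebra of sets and $\bLc$ has the separation property. Then $\bL$ is closed under finite intersections. If $\bL$ is not closed under finite unions, then every member of $\bLc$ is the union of two disjoint members of $\bL$.
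\end{lemma}
\begin{proof}
First we show that if $\bG\in\{\bL,\bLc\}$ has the separation property, then $\bG\vee\bG\subseteq\bG$. Otherwise $\bGc\subseteq\bG\vee\bG$ by Lemma \ref{wadge}, so there are $A,B\in\bG$ such that $C=A\cup B\in\bGc\setminus\bG$. Separating $A$ and $B$ from $C^c$, we write $C$ as the union of two members of $\Delta(\bL)$. So $C\in\Delta(\bL)$, a contradiction. Taking $\bG=\bLc$ yields the first assertion.

Now assume that $\bL$ is not closed under finite unions. By the above, there are disjoint $A_0,A_1\in\bL$ that cannot be separated by a member of $\Delta(\bL)$. By Lemma \ref{wadge}, every member of $\bLc$ has the form $C_0\cup C_1$ with $C_0,C_1\in\bL$. Consider the game in which Player I plays $x$, Player II plays $y$, and II wins iff
$$
x\notin C_0\cup C_1\quad\text{or}\quad(x,y)\in(C_0\times A_0)\cup(C_1\times A_1).
$$
Suppose that I has a winning strategy, and let $\sigma$ be the corresponding continuous function. Then $\sigma^{-1}[C_0^c]\supseteq A_0$ and $\sigma^{-1}[C_1^c]\supseteq A_1$ are disjoint members of $\bLc$. Separating them contradicts the choice of $A_0$ and $A_1$. So II has a winning strategy, which gives a continuous $\tau$ such that
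$$
C_0\cup C_1=(C_0\cap\tau^{-1}[A_0])\cup(C_1\cap\tau^{-1}[A_1]).
$$
The two sets on the right are disjoint, and they belong to $\bL$ by the first assertion.
\end{proof}

\begin{lemma}[$\ast$]\label{core}
Let $\bG$ be a non-selfdual Wadge class other than $\{\varnothing\}$ and $\{\ww\}$. Then there is a non-selfdual Wadge class $\bL\subseteq\bG$ such that $\Delta(\bL)$ is an algebra of sets and $\Bool(\bL)\nsubseteq\bG$.
\end{lemma}
\begin{proof}
Consider the pointclasses contained in $\bG$ that are algebras of sets. One of them is $\{\varnothing,\ww\}$. They are selfdual, so they form a chain by Lemma \ref{wadge}. Hence their union $\Aa$ is the largest of them. Since $\PU_0(\Aa)$ is an algebra contained in $\PU_0(\bG)=\bG$, we have $\PU_0(\Aa)=\Aa$.

As $\bG$ is non-selfdual, $\Aa\neq\bG$. Let $A$ be $<$-minimal in $\bG\setminus\Aa$, and set $\bL=[A]$. Every $B<A$ belongs to $\Aa$. If $A$ were selfdual, Theorem \ref{selfdual} would give $A\in\PU_0(\Aa)=\Aa$. So $\bL$ is non-selfdual. It follows that $B<A$ for every $B\in\Delta(\bL)$, hence $\Delta(\bL)\subseteq\Aa$. Conversely, $\bL\nsubseteq\Aa$ implies $\Aa=\check{\Aa}\subseteq\bL$, hence $\Aa\subseteq\Delta(\bL)$. Finally, $\Bool(\bL)\nsubseteq\bG$ by the maximality of $\Aa$.
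\end{proof}

Call a non-empty $\Ss\subseteq\PP(\ww)$ a \emph{semialgebra} if it is closed under finite intersections and the complement of each of its members is a finite disjoint union of members of $\Ss$. In this case the finite disjoint unions of members of $\Ss$ are closed under intersections, hence under complements. So they make up all of $\Bool(\Ss)$.

\begin{theorem}[$\ast$]\label{disjoint}
Let $\bG$ be a non-selfdual Wadge class. If $A\cup B\in\bG$ for all disjoint $A,B\in\bG$, then $\bG$ is closed under finite unions. Dually, if $A\cap B\in\bG$ for all $A,B\in\bG$ such that $A\cup B=\ww$, then $\bG$ is closed under finite intersections.
\end{theorem}
\begin{proof}
It suffices to prove the first statement, and we may assume that $\bG$ is neither $\{\varnothing\}$ nor $\{\ww\}$. Let $\bL$ be given by Lemma \ref{core}. By Lemma \ref{wadge}, either $\bG\in\{\bL,\bLc\}$ or $\bL\cup\bLc\subseteq\bG$. Since $\Bool(\bL)\nsubseteq\bG$ and $\bG$ is closed under finite disjoint unions,
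\begin{equation}\label{nosemi}
\text{no semialgebra that generates }\Bool(\bL)\text{ is contained in }\bG.
\end{equation}
These statements, and the class $\Delta(\bL)$, do not change if $\bL$ is replaced by $\bLc$. So, by Theorem \ref{separation}, we may assume that $\bLc$ has the separation property. Then $\bL$ is closed under finite intersections by Lemma \ref{steel}.

\emph{Case 1: $\bL$ is not closed under finite unions.} Then $\bL$ is a semialgebra by Lemma \ref{steel}, so $\bL\nsubseteq\bG$ by (\ref{nosemi}). The only remaining possibility is $\bG=\bLc$, and this class is closed under finite unions.

\emph{Case 2: $\bL$ is closed under finite unions.} Then both $\bL$ and $\bLc$ are closed under finite unions and finite intersections. So we are done unless $\bL\cup\bLc\subseteq\bG$, which we now assume. If $A\in\bL$ and $B\in\bLc$, then $A\setminus B\in\bL$, and we have the disjoint unions
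$$
A\cup B=(A\setminus B)\cup B,\qquad (A\cap B)^c=(A\setminus B)\cup A^c.
$$
The first shows that $\bL\vee\bLc\subseteq\bG$. The second shows that $\bL\wedge\bLc$, which contains $\bL\cup\bLc$, is a semialgebra. Therefore $\bL\wedge\bLc\nsubseteq\bG$ by (\ref{nosemi}). By Lemma \ref{wadge} we get $\bGc\subseteq\bL\wedge\bLc$, that is, $\bG\subseteq\bL\vee\bLc$. Thus $\bG=\bL\vee\bLc$, and this class is closed under finite unions.
\end{proof}

\section{Admissible Wadge classes}

Here we show that, with two exceptions, the admissible classes are within the scope of Theorem \ref{known}.

\begin{definition}\label{admissible}
A Wadge class $\bG$ is \emph{admissible} if the following conditions hold:
\begin{itemize}
\item $\bG$ is non-selfdual and $\bS^0_2\subseteq\bG$,
\item $\ell(\bG)\geq 1$,
\item $\bG$ is closed under finite intersections.
\end{itemize}
An admissible class is \emph{large} if it is different from $\bS^0_2$ and $\Df_2(\bS^0_2)$.
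\end{definition}

For instance, $\bS^0_\xi$ and $\Df_2(\bS^0_\xi)$ are admissible for $\xi\geq 2$, and so is $\bP^0_\xi$ for $\xi\geq 3$. By Section 6, the large admissible Borel classes are classes of Borel ideals, and these are described explicitly in \cite{vei}.

\begin{lemma}\label{deltaomega}
$\Delta(\Df_\omega(\bS^0_2))\subseteq\PU_1(\Bool(\bS^0_2))$.
\end{lemma}
\begin{proof}
Let the sequences $(A_n)$ and $(B_n)$ of $\bS^0_2$ sets witness that $A$ and $A^c$ belong to $\Df_\omega(\bS^0_2)$. Together, they cover $\ww$. On $A_n$ the set $A$ agrees with a Boolean combination of $A_0,\ldots,A_n$, and similarly on $B_n$. Now write each $A_n$ and $B_n$ as a countable union of closed sets.
\end{proof}

\begin{proposition}[$\ast$]\label{large}
The large admissible classes are exactly the good classes that are closed under finite intersections. No such class is contained in $\Delta(\Df_\omega(\bS^0_2))$.
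\end{proposition}
\begin{proof}
Let $\bG$ be large and admissible. Since $\bS^0_2\subsetneq\bG$, Lemma \ref{wadge} gives $\bP^0_2\subseteq\bG$, hence $\Df_2(\bS^0_2)\subsetneq\bG$. By Lemma \ref{wadge} again, $\bS^0_2\vee\bP^0_2\subseteq\bG$. Every member of $\Bool(\bS^0_2)$ is a finite intersection of sets from $\bS^0_2\vee\bP^0_2$, so $\Bool(\bS^0_2)\subseteq\bG$. Therefore $\bG$ is good by Lemma \ref{deltaomega}. The converse is clear. The last assertion holds because $\Delta(\Df_\omega(\bS^0_2))$ is a selfdual subclass of every good class.
\end{proof}

\section{Wadge classes of subgroups are admissible}

We now prove one half of Theorem \ref{mainsubgroups}. The Baire category argument for $\ell(\bG)\geq 1$ is adapted from \cite[Section 14]{cmm}.

\begin{theorem}[$\ast$]\label{necessity}
If $G$ is a non-closed subgroup of a Polish group $H$, then $[G]_H$ is admissible.
\end{theorem}
\begin{proof}
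Let $K$ be the closure of $G$. If $[G]_K$ is admissible, then $[G]_H=[G]_K$ by Lemma \ref{gluing}. So we may assume that $G$ is a dense proper subgroup of $H$. Let $\pi$ be given by Lemma \ref{lifting}, and set $X=\pi^{-1}[G]$ and $\bG=[G]_H=[X]$. We claim that
\begin{equation}\label{everywhere}
\text{if }C\subseteq\ww\text{ agrees with }X\text{ on some }\Ne_s\text{, then }X\leq C.
\end{equation}
Indeed, $U=\pi[\Ne_s]$ is open and $G$ is dense, so $H=\bigcup_na_nU$ for suitable $a_n\in G$. Partition $\ww$ into clopen sets $V_n\subseteq\pi^{-1}[a_nU]$, and set $f(x)=a_n^{-1}\pi(x)$ for $x\in V_n$. Then $f:\ww\longrightarrow U$ is continuous and $f^{-1}[G]=X$. Write $f=\pi\circ g$ with $g:\ww\longrightarrow\Ne_s$ continuous. Then $X=g^{-1}[X]=g^{-1}[C]$, as claimed.

By (\ref{everywhere}) and Theorem \ref{selfdual}, the class $\bG$ is non-selfdual.

Suppose that $\PU_1(\bG)\nsubseteq\bG$. Then $X^c\in\PU_1(\bG)$ by Lemma \ref{wadge}. By the Baire category theorem, $X^c$ agrees with a member of $\bG$ on some $\Ne_s$. So $X\in\bGc$ by (\ref{everywhere}), a contradiction. Thus $\ell(\bG)\geq 1$.

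Suppose that $\bS^0_2\nsubseteq\bG$. Then $\bG\subseteq\bP^0_2$ by Lemma \ref{wadge}. Pick $h\in H\setminus G$. The sets $X$ and $\pi^{-1}[hG]$ are disjoint members of $\bG$, and they are dense because $\pi$ is open. This contradicts the Baire category theorem.

Finally, let $A,B\in\bG$ be such that $A\cup B=\ww$. Fix continuous $f,g:\ww\longrightarrow H$ with $A=f^{-1}[G]$ and $B=g^{-1}[G]$. For each $x$, at least one of $f(x)$ and $g(x)$ lies in $G$, so $f(x)g(x)\in G$ iff both do. Hence $A\cap B\in\bG$. By Theorem \ref{disjoint}, the class $\bG$ is closed under finite intersections.
\end{proof}

\section{Admissible classes are Wadge classes of subgroups}

In this section we build subgroups and ideals from the branches of the binary tree. This is a familiar way of obtaining filters of prescribed complexity (compare \cite{lmp} and \cite{vei}). Set $\Omega=2^{<\omega}$, and identify $\PP(\Omega)$, under symmetric difference, with the group $2^\omega$. Given $x\in 2^\omega$, set $b_x=\{x\re n:n\in\omega\}$. The map $x\mapsto b_x$ is continuous. The sets $b_x$ are infinite and pairwise almost disjoint, hence linearly independent over the field with two elements.

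\begin{theorem}[$\ast$]\label{existence}
Let $\bG$ be an admissible class. Then $\bG=[G]_{2^\omega}$ for some subgroup $G$ of $2^\omega$. If $\bG$ is large, then $\bG=[\II]_{2^\omega}$ for some ideal $\II$.
\end{theorem}
\begin{proof}
Let $\bG=[B]$, and let $j:\ww\longrightarrow 2^\omega\subseteq\ww$ be an embedding. By Lemma \ref{trace}, there is $C\in\bG$ such that $C\cap j[\ww]=j[B]$. Then $A=C\cap 2^\omega$ satisfies $[A]_{2^\omega}=\bG$.

Let $G$ be the subgroup generated by $\{b_x:x\in A\}$. Since $b_x\in G$ iff $x\in A$, we have $\bG\subseteq[G]_{2^\omega}$. Given $l\in\omega$ and $R\subseteq 2^l$, the map $(x_t)_{t\in R}\mapsto\sum_{t\in R}b_{x_t}$ is a homeomorphism of $\prod_{t\in R}\Cy_t$ onto a compact set $L_R$, and its value is in $G$ iff every $x_t\in A$. Since $\bG$ is closed under finite intersections, $[G\cap L_R]_{L_R}\subseteq\bG$. The countably many sets $L_R$ cover $G$. So $G$ is Borel if $A$ is, and $[G]_{2^\omega}\subseteq\bG$ by Lemma \ref{gluing}.

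Now assume that $\bG$ is large, and let $\II$ be the ideal generated by $\{b_x:x\in A\}$ and the finite sets. As above, $\bG\subseteq[\II]_{2^\omega}$. Given $a\subseteq\Omega$ and $t\in\Omega$, set $a_t=\{s\in a:t\subseteq s\}$. The closed sets
$$
L_l=\{a\subseteq\Omega:a_t\text{ is a chain for every }t\in 2^l\}
$$
cover $\II$. A set $a\in L_l$ belongs to $\II$ iff, for every $t\in 2^l$, either $a_t$ is finite or $\bigcup a_t\in A$. In particular, $\II$ is Borel if $A$ is.

Fix a continuous $f:\ww\longrightarrow L_l$ and $t\in 2^l$. The set $W=\{y:f(y)_t\text{ is infinite}\}$ is $\bP^0_2$, and $y\mapsto\bigcup f(y)_t$ is continuous on $W$. By Lemma \ref{trace}, there is $C_t\in\bG$ whose trace on $W$ is $\{y\in W:\bigcup f(y)_t\in A\}$. So the condition on $f(y)_t$ displayed above defines the set $C_t\cup W^c$, which is in $\bG$ by Proposition \ref{large} and Theorem \ref{known}.\ref{kclosure}. Intersecting over $t\in 2^l$, we get $f^{-1}[\II]\in\bG$. Hence $[\II]_{2^\omega}\subseteq\bG$ by Lemma \ref{gluing}.
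\end{proof}

Theorems \ref{necessity} and \ref{existence} together give Theorem \ref{mainsubgroups}.

\section{The main results on groups}

We are ready to pass from Wadge classes to homeomorphism types. By Pettis' theorem \cite[Theorem 9.9]{ke}, a dense proper subgroup of a Polish group that has the Baire property is meager in that group, hence in itself. Given a large admissible class $\bG$, we denote by $\II_\bG$ any ideal such that $[\II_\bG]_{2^\omega}=\bG$. It is a dense homogeneous meager subspace of $2^\omega$. The next lemma shows in particular that its homeomorphism type depends only on $\bG$.

\begin{lemma}[$\ast$]\label{high}
Let $X$ be a zero-dimensional homogeneous meager subspace of a Polish space $H$. If $\bG=[X]_H$ is a large admissible class, then $X\approx\II_\bG$.
\end{lemma}
\begin{proof}
Since $X$ has no isolated points, it has a dense copy $Y$ in $2^\omega$. By Proposition \ref{large} and Theorem \ref{known}.\ref{kclosure}, Lemma \ref{invariance} applies to both $\bG$ and $\bGc$. Hence $[Y]_{2^\omega}\subseteq\bG$ and $[Y]_{2^\omega}\nsubseteq\bGc$. So $[Y]_{2^\omega}=\bG$ by Lemma \ref{wadge}, and Theorem \ref{known}.\ref{kunique} yields $Y\approx\II_\bG$.
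\end{proof}

\begin{lemma}\label{low}
If $X\in\Df_2(\bS^0_2)$ is a non-empty homogeneous meager space, then $X$ is homeomorphic to $\QQQ$, $\QQQ\times 2^\omega$ or $\QQQ\times\ww$.
\end{lemma}
\begin{proof}
The space $X$ is a countable union of closed Polish subspaces, and none of its non-empty open subspaces is Polish. By homogeneity, if some non-empty open subspace is countable or $\sigma$-compact, then so is $X$. Now apply the following characterizations among zero-dimensional spaces (see \cite[Chapter 2]{vet}). The only countable one without isolated points is $\QQQ$ (Sierpi\'nski). The only $\sigma$-compact one that is nowhere countable and nowhere locally compact is $\QQQ\times 2^\omega$ (Alexandroff and Urysohn). The only countable union of closed Polish subspaces that is nowhere $\sigma$-compact and nowhere Polish is $\QQQ\times\ww$ (van Mill \cite{vm}).
\end{proof}

\begin{theorem}[$\ast$]\label{list}
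Up to homeomorphism, the zero-dimensional topological groups are exactly the following pairwise non-homeomorphic spaces:
\begin{itemize}
\item the non-empty countable discrete spaces, $2^\omega$, $\omega\times 2^\omega$ and $\ww$,
\item $\QQQ$, $\QQQ\times 2^\omega$ and $\QQQ\times\ww$,
\item the ideals $\II_\bG$, where $\bG$ is a large admissible class.
\end{itemize}
\end{theorem}
\begin{proof}
Each of these spaces clearly carries a group structure. Those in the first two items are pairwise non-homeomorphic, and they have copies in $\Df_2(\bS^0_2)$. By Lemma \ref{invariance}, none of them is homeomorphic to any $\II_\bG$, and $\II_\bG\approx\II_\bL$ implies $\bG=\bL$.

Let $G$ be a zero-dimensional group. If $G$ is locally compact, then it is discrete or homeomorphic to $2^\omega$ or $\omega\times 2^\omega$. If $G$ is Polish and not locally compact, then it is nowhere locally compact, so $G\approx\ww$ by \cite[Theorem 7.7]{ke}. Assume that $G$ is not Polish. Its two-sided completion $H$ is a Polish group in which $G$ is a dense proper subgroup. So $G$ is meager, and $\bG=[G]_H$ is admissible by Theorem \ref{necessity}. If $\bG$ is large, then $G\approx\II_\bG$ by Lemma \ref{high}. Otherwise, every copy of $G$ in $\ww$ belongs to $\Df_2(\bS^0_2)$ by Lemma \ref{invariance}, and Lemma \ref{low} applies.
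\end{proof}

\begin{proof}[Proof of Theorem \ref{maingroups}]
The filter of cofinite sets is homeomorphic to $\QQQ$, and the filter of sets that contain almost all even numbers is homeomorphic to $\QQQ\times 2^\omega$. So $(1)\rightarrow(2)$ follows from Theorem \ref{list}, while $(2)\rightarrow(1)$ is clear.

For $(1)\rightarrow(3)$, it remains to see that $\II_\bG\times\II_\bG\approx\II_\bG$. This follows from Lemma \ref{high}, because the Wadge class of $\II_\bG\times\II_\bG$ in $2^\omega\times 2^\omega$ is $\bG\wedge\bG=\bG$.

For $(3)\rightarrow(1)$, let $X$ be homogeneous, meager, and homeomorphic to $X\times X$. Embed $X$ densely in $2^\omega$, and remove from $2^\omega$ a countable dense set disjoint from $X$. In this way we may assume that $X$ is a dense subspace of $\ww$.

Suppose that $X\notin\Delta(\Df_\omega(\bS^0_2))$. Then $\bG=[X]$ is good by Theorem \ref{known}.\ref{kgood}, and $\bG\wedge\bG=[X\times X]_{\ww\times\ww}\subseteq\bG$ by Lemma \ref{invariance}. So $X\approx\II_\bG$ by Proposition \ref{large} and Lemma \ref{high}.

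Suppose that $X\in\Delta(\Df_\omega(\bS^0_2))$. By Lemma \ref{deltaomega} and the Baire category theorem, there are $s$ and $m\geq 1$ such that $X\cap\Ne_s$ belongs to $\bL=\Df_{2m}(\bS^0_2)$. This class satisfies the hypotheses of Lemmas \ref{invariance} and \ref{gluing}. By homogeneity, $X$ is covered by relatively open copies of $X\cap\Ne_s$, and these belong to $\bL$ by Lemma \ref{invariance}. So $X$ is covered by sets $\Ne_t$ on which it agrees with a member of $\bL$, and $X\in\bL$ by Lemma \ref{gluing}. Since $X^k\approx X$ for every $k\geq 1$, Lemma \ref{invariance} shows that all finite intersections of members of $[X]$ are in $\bL$. If $X\notin\Df_2(\bS^0_2)$, then $\bS^0_2\vee\bP^0_2\subseteq[X]$ by Lemma \ref{wadge}, which leads to the contradiction $\bLc\subseteq\Bool(\bS^0_2)\subseteq\bL$. So $X\in\Df_2(\bS^0_2)$, and Lemma \ref{low} concludes the proof.
\end{proof}

The last result of this section shows that exactly one meager zero-dimensional group, up to homeomorphism, fails to be a filter.\footnote{\,The same space is therefore an exception to the description of filters as the homogeneous meager zero-dimensional spaces that are homeomorphic to their squares. We have not used that description.}

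\begin{proposition}\label{exception}
No filter is homeomorphic to $\QQQ\times\ww$.
\end{proposition}
\begin{proof}
Suppose that $\II\approx\QQQ\times\ww$ is an ideal on $\omega$. By Lemma \ref{invariance}, we can write $\II=P\cap\bigcup_nK_n$, where $P\subseteq 2^\omega$ is $G_\delta$ and each $K_n$ is compact. Let $N\approx\ww$ be closed in $\II$, and let $K$ be its closure in $2^\omega$. Then $K\setminus\II=K\setminus N$ is dense in $K$. The continuous map $(b,c)\mapsto b\cap c$ sends $N\times 2^\omega$ into $\II$. By the Baire category theorem, there are $n$, $s$ and a non-empty open $V\subseteq K$ such that it sends $(V\cap N)\times\Cy_s$, hence also $V\times\Cy_s$, into $K_n$. Pick $b\in V\setminus\II$. The set
$$
\{c\in\Cy_s:b\cap c\in\II\}=\{c\in\Cy_s:b\cap c\in P\}
$$
is $G_\delta$ and contains all finite $c\in\Cy_s$, so it is comeager in $\Cy_s$. Therefore it has two members that are complementary from $|s|$ onwards. It follows that $b\in\II$, a contradiction.
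\end{proof}

\section{Lecomte's theorem and walks}

From now on we work in $\ZFC$, and all classes are Borel. This section prepares the substitute for the group operation that will be used in Section 9.

Let $Y_0$ and $Y_1$ be Polish spaces. A set $R\subseteq Y_0\times Y_1$ is \emph{potentially in} $\bG$ if its Wadge class in $(Y_0,\tau_0)\times(Y_1,\tau_1)$ is contained in $\bG$ for some finer zero-dimensional Polish topologies $\tau_0$ and $\tau_1$. Let $T$ be a tree on $2\times 2$, and denote by $\lceil T\rceil\subseteq 2^\omega\times 2^\omega$ its set of branches. We say that $T$ has \emph{acyclic levels} if each $T_m=T\cap(2^m\times 2^m)$ is acyclic, when viewed as the set of edges of a bipartite graph on two disjoint copies of $2^m$. Such a tree has suitable levels in the sense of \cite{le}, and the following is a special case of \cite[Theorem 1.8]{le}.

\begin{theorem}[Lecomte]\label{lecomte}
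Let $\bG$ be a non-selfdual Borel Wadge class, and let $T$ be a tree with acyclic levels. Let $S\subseteq\lceil T\rceil$ be such that $[S]_{\lceil T\rceil}\subseteq\bG$ and no subset of $2^\omega\times 2^\omega$ that is potentially in $\bGc$ separates $S$ from $\lceil T\rceil\setminus S$. If $Y$ is a Polish space and a Borel set $R\subseteq Y\times Y$ is not potentially in $\bGc$, then there are continuous $f_0,f_1:2^\omega\longrightarrow Y$ such that
$$
S=\lceil T\rceil\cap(f_0\times f_1)^{-1}[R].
$$
\end{theorem}

We will use a tree of the kind constructed in \cite{le}, with labels attached to its nodes. Concatenation of binary words is denoted by juxtaposition. Let $((s^m,t^m,c_m):m\in\omega)$ list every element of $2^{<\omega}\times 2^{<\omega}\times\omega$ infinitely often. Set $T_0=\{(\varnothing,\varnothing)\}$ and
$$
T_{m+1}=\{(si,ti):(s,t)\in T_m,\ i\in 2\}\cup\{(s_m0,t_m1)\},
$$
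where $(s_m,t_m)=(s^m0^{m-l},t^m0^{m-l})$ if $(s^m,t^m)\in T_l$ for some $l\leq m$, and $(s_m,t_m)=(0^m,0^m)$ otherwise. In both cases $(s_m,t_m)\in T_m$. The graph $T_{m+1}$ consists of two disjoint copies of $T_m$ joined by a single edge. So $T=\bigcup_mT_m$ is a tree with acyclic levels. The \emph{label} of $(s,t)\in T\cup\lceil T\rceil$ is
$$
\lambda(s,t)=\{c_m:m<|s|\text{ and }s(m)\neq t(m)\}.
$$
The construction ensures the following for every $(s,t)\in T$:
\begin{itemize}
\item[(T1)] for every word $w$, we have $(sw,tw)\in T$ and $\lambda(sw,tw)=\lambda(s,t)$,
\item[(T2)] for every $n\in\omega$, there is a word $w$ such that $(sw0,tw1)\in T$ and $\lambda(sw0,tw1)=\lambda(s,t)\cup\{n\}$.
\end{itemize}

Given a sequence $p=(p_i:i\leq\omega)$ and $i<\omega$, set $e_i(p)=(p_i,p_{i+1})$ if $i$ is even, and $e_i(p)=(p_{i+1},p_i)$ if $i$ is odd. The next lemma produces walks through generic points whose edges have prescribed labels.

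\begin{lemma}\label{walk}
Let $u\in 2^{<\omega}$, let $M$ be a comeager subset of $\Cy_u$, and let $U_{i,n}\subseteq\ww$ be open for $i,n\in\omega$. Then there are continuous $v_i:\ww\longrightarrow M$ for $i\leq\omega$ such that the following hold for every $x\in\ww$, where $v(x)=(v_i(x):i\leq\omega)$:
\begin{enumerate}
\item $e_i(v(x))\in\lceil T\rceil$ and $\lambda(e_i(v(x)))=\{n:x\in U_{i,n}\}$ for every $i<\omega$,
\item if $k<\omega$ and $\lambda(e_i(v(x)))=\varnothing$ whenever $k\leq i<\omega$, then $v_\omega(x)=v_k(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{position} is a sequence $p=(p_i:i\leq\omega)$ of extensions of $u$, all of the same finite length, such that $e_i(p)\in T$ for every $i<\omega$. By (T1), appending the same word to all entries of a position gives a position with the same labels.

We can also \emph{add $n$ to the $i$-th label}, as follows. Let $w$ be the first word given by (T2) for $e_i(p)$ and $n$. If $i$ is even, append $w0$ to $p_j$ for $j\leq i$, and append $w1$ to $p_j$ for $i<j\leq\omega$. If $i$ is odd, exchange the roles of $w0$ and $w1$. The result is a position in which $n$ has been added to the label of $e_i$. The other labels do not change, since both ends of every other edge receive the same word.

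Fix dense open sets $M_r\subseteq\Cy_u$ such that $\bigcap_rM_r\subseteq M$, and let $((i_r,n_r):r\in\omega)$ list every element of $\omega\times\omega$ infinitely often. Given $x$, start from the constant position with value $u$. At step $r$, first add $n_r$ to the $i_r$-th label if $\Ne_{x\re r}\subseteq U_{i_r,n_r}$. Then append to all entries the first non-empty word $w$ such that $\Cy_{p_jw}\subseteq M_r$ for every $j\leq\omega$. Such a word exists because a position has only finitely many distinct entries. Let $v_i(x)$ be the union of the $i$-th entries of these positions.

The position reached after step $r$ depends only on $x\re r$, so each $v_i$ is continuous. It is clear that $v_i(x)\in M$ and that (1) holds. Under the hypothesis of (2), nothing is ever added to a label of index $i\geq k$. So the entries of index $k$ and $\omega$ always receive the same word.
\end{proof}

We will need to be able to override the label of an edge. The next lemma makes this possible. It is a special case of \cite[Lemma 3.6]{ahn}, for which we give a direct proof.

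\begin{lemma}[Andretta, Hjorth, Neeman]\label{open}
If $\bG\nsubseteq\bD^0_2$ is a non-selfdual Borel Wadge class, then $\bG\vee\bS^0_1\subseteq\bG$.
\end{lemma}
\begin{proof}
Let $\bG=[A]$, let $U$ be the union of all $\Ne_s$ such that $A\cap\Ne_s\in\bD^0_2$, and let $F=U^c$. Then $A\cap U\in\bD^0_2$, so $F\neq\varnothing$. If $W=F\cap\Ne_s$ is non-empty, then $A\cap W\notin\bD^0_2$, hence $\bD^0_2\subseteq[A\cap W]_W$ by Lemma \ref{wadge}. In particular, $A\cap F$ is dense in $F$.

Define $g:\ww\longrightarrow F$ as follows. On $F$, it is the identity. If $\Ne_s$ meets $F$ while $\Ne_{s^\frown n}$ does not, let $g$ map $\Ne_{s^\frown n}$ continuously into $F\cap\Ne_s$ in such a way that $x\in A$ iff $g(x)\in A$. Then $g[\Ne_s]\subseteq\Ne_s$ whenever $\Ne_s$ meets $F$. So $g$ is continuous, and $g^{-1}[A]=A$.

If the lemma fails, then $A^c=B\cup V$ for some $B\in\bG$ and some open $V$, by Lemma \ref{wadge}. Since $V$ misses $A$, it misses $F$. Hence $A^c=g^{-1}[B]\in\bG$, a contradiction.
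\end{proof}

Given $D\subseteq\PP(\omega)$, the corresponding \emph{Hausdorff operation} is
$$
\HH_D(V_0,V_1,\ldots)=\{x:\{n:x\in V_n\}\in D\}.
$$
Let $\bG_D$ be the class of all sets obtained by applying $\HH_D$ to open subsets of $\ww$. By a theorem of Wadge and Van Wesep, every non-selfdual Borel Wadge class has the form $\bG_D$ (see \cite[Theorem 8.1]{cmm} and \cite{cmm2}). Define
$$
S_D=\{e\in\lceil T\rceil:0\in\lambda(e)\text{ or }\{n:n+1\in\lambda(e)\}\in D\}.
$$

\begin{lemma}\label{test}
If $\bG=\bG_D\nsubseteq\bD^0_2$ is a non-selfdual Borel Wadge class, then $T$ and $S_D$ satisfy the hypotheses of Theorem \ref{lecomte}.
\end{lemma}
\begin{proof}
The sets $\{e\in\lceil T\rceil:n\in\lambda(e)\}$ are open in $\lceil T\rceil$. So $[S_D]_{\lceil T\rceil}\subseteq\bG\vee\bS^0_1\subseteq\bG$ by Lemma \ref{open}.

Suppose that $R\cap\lceil T\rceil=S_D$ and that $\tau_0,\tau_1$ witness that $R$ is potentially in $\bGc$. By \cite[Theorem 8.38]{ke}, there is a comeager $M\subseteq 2^\omega$ on which $\tau_0$ and $\tau_1$ agree with the usual topology. Pick open sets $V_n$ such that $A=\HH_D(V_0,V_1,\ldots)\notin\bGc$. Apply Lemma \ref{walk} with $u=\varnothing$, $U_{0,n+1}=V_n$, and all other $U_{i,n}$ empty. Then $(v_0,v_1)$ is continuous with respect to $\tau_0\times\tau_1$, so $A=(v_0,v_1)^{-1}[R]\in\bGc$. This is a contradiction.
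\end{proof}

\section{The main results on equivalence relations}

Let $E$ be a Borel equivalence relation on a non-empty standard Borel space $Y$. Consider the Wadge classes of $E$ in $(Y,\tau)\times(Y,\tau)$, where $\tau$ ranges over the Polish topologies that generate the Borel structure. Refining $\tau$ can only shrink this class, and any two such topologies have a common zero-dimensional refinement of the same kind (see \cite[Section 13]{ke}). By well-foundedness there is a least such class, and this is $\pot(E)$. Thus $E$ is potentially in a Wadge class $\bG$ iff $\pot(E)\subseteq\bG$. Furthermore, $\pot(E\re Y')\subseteq\pot(E)$ for every non-empty Borel $Y'\subseteq Y$.

\begin{proposition}\label{transitivity}
Let $E$ be a Borel equivalence relation on a Polish space $Y$, and let $\{Y_j:j\in\omega\}$ be a cover of $Y$ by non-empty Borel sets. Let $\bG\subseteq\pot(E)$ be a non-selfdual Wadge class such that $\bG\nsubseteq\bD^0_2$. Then there is $j$ such that $\pot(E\re Y_j)$ contains $\PU_1(\bG)$, as well as $A\cap B$ for all $A,B\in\bG$ with $A\cup B=\ww$.
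\end{proposition}
\begin{proof}
Write $\bG=\bG_D$. Since $\bG\nsubseteq\bGc$, the relation $E$ is not potentially in $\bGc$. By Theorem \ref{lecomte} and Lemma \ref{test}, there are continuous $f_0,f_1:2^\omega\longrightarrow Y$ such that $S_D=\lceil T\rceil\cap(f_0\times f_1)^{-1}[E]$. Choose $j$ and $u$ such that $f_0^{-1}[Y_j]$ is comeager in $\Cy_u$. Give $Y_j$ a Polish topology $\tau$ for which the Wadge class of $E\re Y_j$ is $\pot(E\re Y_j)$. Fix a comeager $M\subseteq\Cy_u$ such that $f_0\re M$ is a continuous map into $(Y_j,\tau)$.

Let $\varnothing=F_{-1}\subseteq F_0\subseteq F_1\subseteq\cdots$ be closed sets that cover $\ww$, and let $A_i\in\bG$ for $i\in\omega$ be such that $A_{2k}\cup A_{2k+1}=\ww$ for each $k$. We will show that
$$
C=\bigcup_{k\in\omega}\big(A_{2k}\cap A_{2k+1}\cap(F_k\setminus F_{k-1})\big)\in\pot(E\re Y_j).
$$
This suffices: the members of $\PU_1(\bG)$ are obtained by taking every $A_{2k+1}=\ww$, and the required intersections by taking $F_0=\ww$.

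Write $A_i=\HH_D(V_{i,0},V_{i,1},\ldots)$ with each $V_{i,n}$ open. For $i\in\{2k,2k+1\}$, set
$$
U_{i,0}=F_k^c\qquad\text{and}\qquad U_{i,n+1}=V_{i,n}\setminus F_{k-1}.
$$
Let the functions $v_i$ be given by Lemma \ref{walk}. Fix $x\in F_k\setminus F_{k-1}$, and write $e_i=e_i(v(x))$. Then:
\begin{itemize}
\item if $i<2k$, then $0\in\lambda(e_i)$, so $e_i\in S_D$,
\item if $i\in\{2k,2k+1\}$, then $\lambda(e_i)=\{n+1:x\in V_{i,n}\}$, so $e_i\in S_D$ iff $x\in A_i$,
\item if $i\geq 2k+2$, then $\lambda(e_i)=\varnothing$, so $v_\omega(x)=v_{2k+2}(x)$.
\end{itemize}
Set $y_i=f_0(v_i(x))$ for even $i$, and $y_i=f_1(v_i(x))$ for odd $i$. Since $E$ is symmetric, $y_i\mathrel{E}y_{i+1}$ iff $e_i\in S_D$. So $y_0\mathrel{E}y_{2k}$. At least one of $y_{2k}\mathrel{E}y_{2k+1}$ and $y_{2k+1}\mathrel{E}y_{2k+2}$ holds, hence $y_0\mathrel{E}y_{2k+2}$ iff both hold. In other words,
$$
x\in C\quad\text{iff}\quad f_0(v_0(x))\mathrel{E}f_0(v_\omega(x)).
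$$
Since $f_0\circ v_0$ and $f_0\circ v_\omega$ are continuous maps into $(Y_j,\tau)$, the proof is complete.
\end{proof}

\begin{lemma}\label{pieces}
For every Borel equivalence relation $E$ on $Y$, there is a cover of $Y$ by non-empty Borel sets $Y_j$ for $j\in\omega$ such that each $\pot(E\re Y_j)$ is non-selfdual.
\end{lemma}
\begin{proof}
We use induction on $\pot(E)$, which we may assume to be selfdual. Give $Y$ a Polish topology that attains $\pot(E)$, let $\pi:\ww\longrightarrow Y\times Y$ be given by Lemma \ref{lifting}, and set $A=\pi^{-1}[E]$. Let $y\in Y$. By Theorem \ref{selfdual}, there are $s$ and $B<A$ such that $(y,y)\in\pi[\Ne_s]$ and $A$ agrees with $B$ on $\Ne_s$. Pick an open $V\ni y$ such that $V\times V\subseteq\pi[\Ne_s]$. By the lifting property of $\pi$, we have $\pot(E\re V)\subseteq[B]\subsetneq\pot(E)$. Countably many such $V$ cover $Y$, and the inductive hypothesis applies to each of them.
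\end{proof}

The following lemma uses a standard splitting argument.

\begin{lemma}\label{cosets}
If $G$ is a Borel subgroup of $2^\omega$ and $E_G=\{(x,y):x+y\in G\}$, then $\pot(E_G)=[G]_{2^\omega}$.
\end{lemma}
\begin{proof}
The inclusion $\subseteq$ is clear. Let $\tau$ attain $\pot(E_G)$, and let $M$ be a comeager set on which $\tau$ agrees with the usual topology. By \cite[Theorem 2.2.4]{bj}, there are $z\in 2^\omega$ and a partition of $\omega$ into finite intervals $J_k$ such that $M$ contains every point that agrees with $z$ on infinitely many $J_k$. Let $g_0(x)$ agree with $z$ on the $J_k$ of even index and with $z+x$ on those of odd index, and let $g_1(x)=g_0(x)+x$. Both $g_0$ and $g_1$ are continuous maps into $M$, and $G=(g_0,g_1)^{-1}[E_G]$. This gives the inclusion $\supseteq$.
\end{proof}

By the \emph{supremum} of a family of Wadge classes we mean the least Wadge class that contains all of them.

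\begin{proof}[Proof of Theorem \ref{mainrelations}]
The classes $\{\ww\}$ and $\bP^0_1$ are those of the subgroups $2^\omega$ and $\{0\}$. So, by Theorem \ref{existence} and Lemma \ref{cosets}, every class in the list is a potential class. Let $\bG_j=\pot(E_j)$ for $j\in\omega$ be classes in the list, not all equal to $\{\ww\}$, and let $E$ be the disjoint sum of the $E_j$. Then $\pot(E)$ contains each $\bG_j$. Any Wadge class that contains each $\bG_j$ has $\varnothing$ as a member and is closed under $\PU_0$, so it contains $\pot(E)$. Thus $\pot(E)$ is the supremum of the $\bG_j$.

Conversely, let $E$ be a Borel equivalence relation. Suppose first that $\pot(E)\subseteq\bP^0_2$. By a theorem of Harrington, Kechris and Louveau \cite{hkl}, every $G_\delta$ equivalence relation is Borel reducible to equality on $2^\omega$, so $\pot(E)\subseteq\bP^0_1$. As $E\neq\varnothing$, the class $\pot(E)$ is $\{\ww\}$, $\bD^0_1$ or $\bP^0_1$. The selfdual class $\bD^0_1$ is the class of the disjoint sum of two relations of class $\{\ww\}$; see the convention stated after this proof.

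Now suppose that $\pot(E)\nsubseteq\bP^0_2$, so that $\bS^0_2\subseteq\pot(E)$ by Lemma \ref{wadge}. If $\pot(E)$ is non-selfdual, apply Proposition \ref{transitivity} to $\bG=\pot(E)$ and the trivial cover. Together with Theorem \ref{disjoint}, it shows that $\pot(E)$ is admissible. This completes the proof of the first assertion.

Finally, assume that $\pot(E)=[A]\supseteq\bS^0_2$ is selfdual. Let the sets $Y_j$ be given by Lemma \ref{pieces}. By the first assertion, each $\bG_j=\pot(E\re Y_j)\subseteq\pot(E)$ is in the list. Let $\bL$ be a Wadge class that contains every $\bG_j$. By Proposition \ref{transitivity}, it contains every non-selfdual Wadge class $\bG\subseteq\pot(E)$ such that $\bG\nsubseteq\bD^0_2$. In particular it contains $\bS^0_2$, hence $\bD^0_2$. So every non-selfdual $B<A$ belongs to $\bL$, and $A\in\PU_0(\bL)=\bL$ by Theorem \ref{selfdual}. Therefore $\pot(E)$ is the supremum of the $\bG_j$.
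\end{proof}

The second assertion of Theorem \ref{mainrelations} is to be read with one convention at the bottom of the hierarchy: the class $\bD^0_1$ is counted among the suprema, as the value of the sum of two or more copies of $\{\ww\}$. In other words, what we have proved is that the potential Wadge classes are exactly $\bD^0_1$ and the suprema, in the sense defined above, of non-empty countable families from the list. Equivalently, they are exactly the suprema of non-empty countable families of Wadge classes of Borel subgroups of $2^\omega$.

\begin{corollary}\label{collapse}
Let $1\leq\xi<\omega_1$, and let $\bG$ be the Wadge class of a subgroup of a Polish group or the potential Wadge class of a Borel equivalence relation. If $\bG\subseteq\Bool(\bS^0_\xi)$ then $\bG\subseteq\Df_2(\bS^0_\xi)$.
\end{corollary}
\begin{proof}
The Wadge class $\Df_2(\bS^0_\xi)$ contains $\bP^0_1$. So, by Theorems \ref{mainsubgroups} and \ref{mainrelations}, we may assume that $\bG$ is admissible. If $\bG\nsubseteq\Df_2(\bS^0_\xi)$, then $\bS^0_\xi\vee\bP^0_\xi\subseteq\bG$ by Lemma \ref{wadge}. Taking finite intersections, we get $\bG=\Bool(\bS^0_\xi)$. This is impossible, because $\bG$ is non-selfdual.
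\end{proof}

\begin{thebibliography}{99}

\bibitem{ahn} A. Andretta, G. Hjorth, I. Neeman. Effective cardinals of boldface pointclasses. \emph{J. Math. Log.} 7 (2007), 35--82.

\bibitem{bj} T. Bartoszy\'nski, H. Judah. \emph{Set theory. On the structure of the real line.} A K Peters, 1995.

\bibitem{cmm} R. Carroy, A. Medini, S. M\"uller. Every zero-dimensional homogeneous space is strongly homogeneous under determinacy. \emph{J. Math. Log.} 20 (2020). arXiv:1806.00332.

\bibitem{cmm2} R. Carroy, A. Medini, S. M\"uller. Constructing Wadge classes. \emph{Bull. Symb. Log.} 28 (2022). arXiv:1907.07612.

\bibitem{vet} F. van Engelen. \emph{Homogeneous zero-dimensional absolute Borel sets.} CWI Tract 27, Amsterdam, 1986.

\bibitem{veg} F. van Engelen. On Borel groups. \emph{Topology Appl.} 35 (1990).

\bibitem{vei} F. van Engelen. On Borel ideals. \emph{Ann. Pure Appl. Logic} 70 (1994), 177--203.

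\bibitem{hkl} L. A. Harrington, A. S. Kechris, A. Louveau. A Glimm--Effros dichotomy for Borel equivalence relations. \emph{J. Amer. Math. Soc.} 3 (1990), 903--928.

\bibitem{hjkl} G. Hjorth, A. S. Kechris, A. Louveau. Borel equivalence relations induced by actions of the symmetric group. \emph{Ann. Pure Appl. Logic} 92 (1998), 63--112.

\bibitem{ke} A. S. Kechris. \emph{Classical descriptive set theory.} Springer, 1995.

\bibitem{le} D. Lecomte. Potential Wadge classes. \emph{Mem. Amer. Math. Soc.} 221 (2013). Numbering as in arXiv:1002.1455.

\bibitem{lo} A. Louveau. On the reducibility order between Borel equivalence relations. In: \emph{Logic, Methodology and Philosophy of Science IX.} North-Holland, 1994, 151--155.

\bibitem{lu} M. Lupini. Complexity classes of Polishable subgroups. Preprint, 2022.

\bibitem{lmp} D. Lutzer, J. van Mill, R. Pol. Descriptive complexity of function spaces. \emph{Trans. Amer. Math. Soc.} 291 (1985), 121--128.

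\bibitem{me} A. Medini. A complete classification of the zero-dimensional homogeneous spaces under determinacy. arXiv:2312.10735, version of October 2025.

\bibitem{mz} A. Medini, L. Zdomskyy. Every filter is homeomorphic to its square. \emph{Bull. Pol. Acad. Sci. Math.} 64 (2016). arXiv:1605.04087.

\bibitem{vm} J. van Mill. Characterization of some zero-dimensional separable metric spaces. \emph{Trans. Amer. Math. Soc.} 264 (1981), 205--215.

\bibitem{sta} J. R. Steel. Analytic sets and Borel isomorphisms. \emph{Fund. Math.} 108 (1980), 83--88.

\bibitem{sts} J. R. Steel. Determinateness and the separation property. \emph{J. Symbolic Logic} 46 (1981), 41--44.

\bibitem{stc} J. R. Steel. Closure properties of pointclasses. In: \emph{Cabal Seminar 77--79.} Lecture Notes in Math. 839, Springer, 1981, 147--163.

\end{thebibliography}

\end{document}
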